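# AN ELEMENTARY PROOF OF THE GENUS FORMULA FOR AMALGAMATED 3-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

When two 3-manifolds are glued along their boundaries, Heegaard splittings of the pieces combine to give a splitting of the whole. In general, the glued manifold may have splittings of lower genus than any that arise in this way. Lackenby [8] showed that it does not if the pieces are simple and the gluing involves a high power of a pseudo-Anosov map. This paper gives a short cut-and-paste proof of his theorem.

A compact orientable 3-manifold is called *simple* if it is irreducible, its boundary is incompressible, and it contains no essential torus or annulus. We write $g(\cdot)$ for the Heegaard genus of a 3-manifold and for the genus of a surface.

**Main Theorem** (Lackenby). *Let $S$ be a closed connected surface of genus at least two, and let $\psi\colon S\to S$ be pseudo-Anosov. Let $M$ and $M'$ be simple 3-manifolds, with homeomorphisms $h\colon\partial M\to S$ and $h'\colon S\to\partial M'$. Set $N=M\cup_{h'\psi^nh}M'$. For all sufficiently large $|n|$,*
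$$g(N)=g(M)+g(M')-g(S),$$
*and every minimal genus Heegaard splitting of $N$ is an amalgamation of splittings of $M$ and $M'$. In particular, it is weakly reducible.*

Amalgamation is due to Schultens [16]. Heegaard surfaces $H_1$ for $M$ and $H_2$ for $M'$ each cut off a collar of $S$ with 1-handles attached. Shrink both collars onto $S$, keeping the feet of the handles disjoint, and tube $S$ along all the handles. The result is a Heegaard surface for $N$ of genus $g(H_1)+g(H_2)-g(S)$. Hence
$$g(N)\le g(M)+g(M')-g(S).\tag{1}$$
Since neither $M$ nor $M'$ is a handlebody, there is a 1-handle on each side of $S$. Their co-cores show that the amalgamated splitting is weakly reducible.

All the known proofs show that an incompressible or strongly irreducible surface $F$ of bounded genus can be moved off $S$. The original argument, and its extension by Souto [17], rest on geometrisation, geometric limits and the existence theory of minimal surfaces. Li [10] replaced these by almost normal surfaces and 0-efficient triangulations.

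The closest arguments to ours are a later one of Li [11, Sections 3 and 4] and Bachman's version of it [1, Sections 3–5], both of which give more general theorems. They establish three normal forms in turn.

- The pieces of $F-S$ are made incompressible or strongly irreducible, possibly at the cost of a saddle on $S$. This uses [3, Lemma 3.3] or topological index theory [2].
- These pieces are boundary-compressed until they have the corresponding property relative to the boundary.
- The resulting surfaces are made to meet fixed essential surfaces $Q\subset M$ and $Q'\subset M'$ essentially.

The proof below needs none of these normal forms. We record only whether $F\cap M$ contains boundaries of compressing discs for $F$, and on which sides. This information is monotone under inclusion of subsurfaces, so we never have to analyse how two compressing discs intersect. A single minimal counterexample then handles incompressible and strongly irreducible surfaces together. Moreover, the level curves of a Morse function on $S$ are disjoint, and this lets us discard one of $M$ and $M'$ at the start.

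Several ideas are borrowed. The use of $Q$, and of boundary compressions (one or two at a time) that move curves a bounded distance, comes from Li [10], [11]. So does the count of parallel arcs in Claim 3, which is in the style of Gordon and Litherland [6]. Labelling a family of surfaces by the side on which they compress is familiar from Rubinstein and Scharlemann [13], and Claim 1 is a weak relative of [3, Lemma 3.3].

## 2. Proof of the main theorem

We identify $S$ with the common boundary of $M$ and $M'$ in $N$. Then $N$ is irreducible and $S$ is incompressible. All surfaces are orientable, and a *curve* is a simple closed curve.

For essential curves in $S$, let $i$ denote geometric intersection number and $d$ distance in the curve complex. By [7, Lemma 2.1],
$$d(c,c')\le 2+2\log_2 i(c,c')\quad\text{whenever } i(c,c')>0.\tag{2}$$
By [12, Proposition 4.6], $d(c,\psi^n(c))\to\infty$ as $|n|\to\infty$, for each essential curve $c$.

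The map $H_1(S)\to H_1(M)$ has non-trivial kernel. So $M$ contains a connected, oriented, properly embedded surface whose boundary is non-zero in $H_1(S)$. Let $Q$ be one of maximal Euler characteristic. It is incompressible and boundary-incompressible, and $\chi(Q)<0$ because $M$ is simple. The loop theorem, applied to the double of $Q$ in the double of $M$, gives the following standard fact.

**(A)** *No essential arc in $Q$ is homotopic in $M$, rel endpoints, into $S$.*

The annulus theorem [4] states that a compact orientable 3-manifold admitting an essential map of an annulus contains an essential embedded annulus. For us this means:

**(B)** *Any $\pi_1$-injective map of an annulus into $M$, with boundary in $S$, sends a spanning arc to a path that is homotopic, rel endpoints, into $S$.*

Choose $Q'\subset M'$ in the same way. Fix components $\alpha$ of $\partial Q$ and $\alpha'$ of $\partial Q'$, and put
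$$q=\max\{|\chi(Q)|,|\chi(Q')|\},\qquad k=g(M)+g(M')-g(S).$$
These choices do not depend on $n$, but $d(\alpha,\alpha')$, measured in $S\subset N$, tends to infinity with $|n|$. We take $|n|$ so large that
$$d(\alpha,\alpha')\ge 64k+4\log_2(kq).\tag{3}$$

The main step is the following.

**Proposition.** *Let $T\subset N-S$ be a closed incompressible surface without sphere components, possibly empty or disconnected. Let $X$ be the component of $N-T$ containing $S$. Let $F\subset X$ be a closed connected surface with $1\le g(F)\le k$. Suppose that $F$ is either incompressible or a strongly irreducible Heegaard surface for $X$. Then $F$ can be isotoped in $X$ to be disjoint from $S$.*

*Proof.* Suppose that it cannot.

A *meridian* is an essential curve in $F$ that bounds a disc in $X$ with interior disjoint from $F$. It is *positive* or *negative* according to the side of $F$ on which the disc lies. If $F$ is incompressible, there are no meridians. Otherwise, both signs occur, and meridians of opposite signs always intersect.

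A *position* is a surface isotopic to $F$ in $X$ and transverse to $S$. We still denote it by $F$, and we write $P=F\cap M$. By assumption, $\partial P$ is non-empty.

The curves of $\partial P$ that are inessential in $F$ bound discs in $F$. Let $\widehat P$ be the subsurface that agrees with $P$ outside these discs and is bounded by the remaining curves of $\partial P$. Set
$$\|P\|=-\chi(\widehat P),\qquad K=17+2\log_2(kq).$$
Note that $0\le\|P\|\le 2k-2$. We call a position

- *balanced* if the interior of $P$ contains either meridians of both signs or no meridians at all;
- *remote* if $d(c,\alpha)>K+16\|P\|$ for every curve $c$ of $\partial P$ that is essential in $S$.

**Claim 1.** *After possibly interchanging $M$ and $M'$, there is a balanced remote position.*

Let $R=K+16(2k-2)$. By (3), $d(\alpha,\alpha')>2R+1$. So, given any family of disjoint essential curves in $S$, either all are further than $R$ from $\alpha$, or all are further than $R$ from $\alpha'$. If $F$ is incompressible, every position is balanced, and the claim follows.

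Otherwise, take a product neighbourhood $F\times[0,1]$ with levels $F_t$. Take two parallel compressing discs below $F_0$, on the negative side, and two above $F_1$. These four discs are disjoint. Hence an ambient isotopy of $X$ moves one disc of each pair into $M$ and the other into $M'$. After a perturbation, $S$ is transverse to $F_0$ and $F_1$, and $t$ restricts to a Morse function on $S\cap(F\times[0,1])$ with distinct critical values.

The curves of $F_t\cap S$, for all regular $t$ together, are disjoint. We may therefore assume that all the essential ones are further than $R$ from $\alpha$. Then every regular level is remote.

Suppose that none is balanced, so that each $F_t\cap M$ contains meridians of exactly one sign. At a critical value, $F_t\cap M$ gains or loses a disc or a band. So one of the two adjacent subsurfaces is isotopic in $F$ into the other, and the sign does not change. But the sign is negative at $t=0$ and positive at $t=1$. This proves the claim.

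From now on, fix a balanced remote position for which the pair $(\|P\|,\ \text{number of curves of }\partial P)$ is lexicographically least.

**Claim 2.** *Every curve of $\partial P$ is essential in $S$, and hence in $F$. Every component of $P$ has negative Euler characteristic.*

Suppose that some curve of $\partial P$ is inessential in $S$. An innermost one bounds a disc $D\subset S$. If $\partial D$ were essential in $F$, it would be a meridian, as would a parallel curve in the interior of $P$. By balance, the interior of $P$ would also contain a meridian of the opposite sign. This would miss $\partial D$, which is impossible.

So $\partial D$ bounds a disc $D'\subset F$, and $D\cup D'$ bounds a ball. The ball lies in $X$, since it cannot contain a component of $T$. It does not contain all of $F$, for then $F$ could be isotoped off $S$. Isotope $D'$ across the ball and just past $D$. This removes at least one curve from $\partial P$, and it alters $P$ only within a disc in $F$. It does not affect $\widehat P$, the curves essential in $S$, or the signs of the meridians in $P$. This contradicts minimality.

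Thus $P=\widehat P$, and no component of $P$ is a disc. No component is closed, since $F$ is connected.

An annular component would be incompressible, and so would cut off a solid torus of parallelism in $M$. This solid torus contains no component of $T$. Pushing it across $S$ deletes some components of $P$ and leaves the others alone. So $\|P\|$ does not increase and the position remains remote. It also remains balanced: meridians of opposite signs intersect, so all the meridians in $P$ lie in a single component, which is either kept or deleted. Again this contradicts minimality, and the claim is proved.

We now bring in $Q$. Isotope it so that $\partial Q$ meets $\partial P$ minimally. There are then no bigons, so lifts of a curve of $\partial P$ and a curve of $\partial Q$ to the universal cover of $S$ meet at most once [5, Lemma 1.8]. Since $S$ is $\pi_1$-injective, we obtain:

**(C)** *No path in $\partial P$ with distinct endpoints is homotopic in $M$, rel endpoints, to a path in $\partial Q$.*

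By the usual innermost disc argument, we may also arrange, keeping $\partial Q$ fixed, that every curve of $Q\cap T$ is essential in $Q$. Any further isotopy of $Q$ will be supported in $X\cap\operatorname{int}M$, and so will preserve both properties.

Call $Q$ *generic* if it is transverse to $P$ except for at most one centre or saddle tangency. Claims 3 and 4 apply to any generic $Q$. By an *arc* we mean a component of $P\cap Q$ that is an arc. The component containing the tangency has at most four points on $S$. All other points of $\partial P\cap\partial Q$ are endpoints of arcs.

**Claim 3.** *Every arc is essential in $P$, and some arc is inessential in $Q$.*

An arc that is inessential in $P$ is homotopic, rel endpoints, into $\partial P$. By (A), it is inessential in $Q$ too, and this contradicts (C).

Let $c$ be a curve of $\partial P$. Remoteness gives $d(c,\alpha)>K>2+2\log_2(144kq)$, so $i(c,\alpha)>144kq$ by (2). The number of arcs therefore exceeds
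$$72kq-2\ >\ 36(2k-2)q\ \ge\ 6|\chi(P)|\cdot 6|\chi(Q)|.$$

Suppose that all the arcs are essential in $Q$, and orient them arbitrarily. In a surface $Y$ whose components have negative Euler characteristic, disjoint essential arcs fall into at most $3|\chi(Y)|$ parallelism classes. There are at most $6|\chi(Y)|$ classes if orientations are taken into account. So some two arcs are parallel, as oriented arcs, in both $P$ and $Q$.

The two rectangles between them combine to give a map of an annulus into $M$ with boundary in $S$. It is $\pi_1$-injective by (C). By (B), the two arcs are homotopic, rel endpoints, into $S$. This contradicts (A), and proves the claim.

A *half-disc* is a disc cut off from $Q$ by an arc. Its interior is allowed to meet $P$. Call it *small* if it contains at most six points of $\partial P$. Half-discs exist by Claim 3. An outermost one is small, since the only points of $\partial P$ that it can contain are the two ends of its arc and those of the component with the tangency. Half-discs miss $T$, because the curves of $Q\cap T$ are essential in $Q$. Any two half-discs are nested or disjoint, because $Q$ is not a disc.

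**Claim 4.** *If $\Delta$ is a small half-disc, or the union of two, then $P-\Delta$ contains meridians of exactly one sign.*

We may assume that $\Delta$ consists of one or two disjoint small half-discs. Let $M^*$ be obtained from $M$ by removing a thin regular neighbourhood of $S\cup\Delta$. Then $P^*=F\cap M^*$ is $P$ with a regular neighbourhood of $\partial P\cup(P\cap\Delta)$ removed. An ambient isotopy supported in $X$ takes $M^*$ to $M$. It takes $F$ to a new position, whose intersection with $M$ we identify with $P^*$.

We will show that $\|P^*\|<\|P\|$ and that the new position is remote. By minimality it is then not balanced, which is the assertion of the claim.

Let $a$ be an arc cutting off one of the half-discs, and let $P_a$ be $P$ cut along $a$. By Claims 2 and 3, $P_a$ has no disc components. We have $P^*\subset P_a$. A disc in $F$ bounded by a curve of $\partial P^*$ misses the essential curves $\partial P$, and hence misses $a$. So $\widehat{P^*}\subset P_a$ as well. The boundary curves of $\widehat{P^*}$ are essential, so no component of $P_a-\widehat{P^*}$ is a disc. Therefore
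$$\|P^*\|\le-\chi(P_a)=\|P\|-1.$$

Let $\delta$ be a thin neighbourhood of $\Delta\cap S$ in $S$. It consists of one or two discs, and it meets $\partial P$ in at most twelve arcs. The isotopy may be chosen so that $\partial P^*$ and $\partial P$ agree outside $\delta$. Then $\partial P^*\cap\delta$ consists of at most twelve arcs, together with some inessential curves.

Let $c$ be a curve of $\partial P$, and let $c^*$ be a curve of $\partial P^*$ that is essential in $S$. Push them apart outside $\delta$ and straighten their arcs inside $\delta$. This shows that $i(c,c^*)\le 12^2$, and so $d(c,c^*)\le16$ by (2). Hence
$$d(c^*,\alpha)>K+16\|P\|-16\ge K+16\|P^*\|.$$
So the new position is remote, and the claim is proved.

We can now finish the proof of the proposition. Claim 4 shows that $P$ contains a meridian. By balance, it contains a negative one $m_-$ and a positive one $m_+$. Each bounds a disc in $X$. As $S$ is incompressible, these discs can be chosen to miss $S$, and so to lie in $X\cap\operatorname{int}M$. (They may now meet $F$ in their interiors.)

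A disc can be shrunk towards a point, so $Q$ can be isotoped off either one of them. Hence there is an isotopy $Q_s$, $0\le s\le1$, supported in $X\cap\operatorname{int}M$, such that $Q_0$ misses $m_-$ and $Q_1$ misses $m_+$. By general position, we may assume that every $Q_s$ is generic.

Give $s$ the sign of the meridians in $P-\Delta$, where $\Delta$ is a small half-disc of $Q_s$. This is independent of $\Delta$: for two choices $\Delta_1$ and $\Delta_2$, Claim 4 supplies a meridian missing both.

The sign is also locally constant in $s$. Indeed, the arc cutting off $\Delta$ is a transverse intersection, so it persists for nearby $s$ with the same endpoints. It cuts off a nearby half-disc, which is still small and still misses a given meridian in $P-\Delta$.

But the sign is negative at $s=0$ and positive at $s=1$. This contradiction proves the proposition. $\square$

Now let $H$ be a minimal genus Heegaard surface for $N$. By (1), $g(H)\le k$. Since $N$ is irreducible and is not the 3-sphere, Waldhausen's theorem implies that any reducible splitting of $N$ is stabilised (see [14]). So $H$ is irreducible.

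The untelescoping theorem of Scharlemann and Thompson [15], as stated in [9, Theorem 3.4], gives a generalised Heegaard splitting $F_1,\dots,F_m$ of $N$ with the following properties:

- the even surfaces are incompressible and have no sphere components;
- the odd surfaces are strongly irreducible, in that none has disjoint compressing discs on opposite sides;
- amalgamating the splitting recovers $H$.

Every component of every $F_j$ is obtained by compressing $H$, and so has genus at most $k$.

Apply the proposition to the components of the even surfaces one at a time, taking $T$ to be the union of those already moved off $S$. (A component outside $X$ already misses $S$.) Each isotopy extends to an ambient isotopy fixing $T$, which we apply to the whole splitting.

Then let $T$ be the union of all the even surfaces. The component $X$ of $N-T$ containing $S$ is split into two compression bodies by a component $F$ of an odd surface. If one of them is a product, push $F$ into a collar of $T$, away from $S$. Otherwise, the proposition moves $F$ off $S$.

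Now $S$ lies in one of the compression bodies. A closed connected incompressible surface of positive genus in a compression body is parallel to a component of the negative boundary. So, after an isotopy, $S$ is a component of an even surface, and the splitting restricts to generalised Heegaard splittings of $M$ and $M'$.

The result of amalgamation does not depend on the order in which it is performed [9, Proposition 3.1], and is unaffected by inserting product layers. We may therefore amalgamate inside $M$ and inside $M'$ first, obtaining Heegaard surfaces $H_1$ and $H_2$, and along $S$ last. So $H$ is the amalgamation of $H_1$ and $H_2$, and
$$g(N)=g(H_1)+g(H_2)-g(S)\ge g(M)+g(M')-g(S).$$
Together with (1), this proves the main theorem. $\square$

## 3. Generalisations

The gluing map entered the argument only through (3), and the value of $k$ mattered only as a bound on $g(H)$. Atoroidality was never used. So we have also proved the following, for irreducible splittings.

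**Theorem.** *Let $M$ and $M'$ be compact, orientable, irreducible, acylindrical 3-manifolds with connected incompressible boundary of genus at least two. Let $N$ be obtained by gluing their boundaries by any homeomorphism. Choose $\alpha$, $\alpha'$ and $q$ as in Section 2, and let $k$ be a positive integer. If*
$$d(\alpha,\alpha')\ge 64k+4\log_2(kq),$$
*then every Heegaard splitting of $N$ of genus at most $k$ is an amalgamation of splittings of $M$ and $M'$.*

The reducible case follows at once. A reducible splitting of $N$ is a stabilisation of an irreducible one, and the stabilisations may be performed on the splitting of $M$.

Statements of this kind were anticipated in [8] and proved in [17], [10] and [11]. A bound linear in $k$ appears in [1], with a coefficient that depends on $q$. We have made no attempt to optimise the constants above.

Acylindricity was used to ensure that $\chi(Q)<0$, to remove annuli in Claim 2, and to find an inessential arc in Claim 3. The method as given therefore does not cover manifolds with essential annuli or compressible boundary. For these, see [11].

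## References

1. D. Bachman, *Stabilizing and destabilizing Heegaard splittings of sufficiently complicated 3-manifolds*, Math. Ann. **355** (2013) 697–728. See also *Barriers to topologically minimal surfaces*, arXiv:0903.1692.
2. D. Bachman, *Topological index theory for surfaces in 3-manifolds*, Geom. Topol. **14** (2010) 585–609.
3. D. Bachman, S. Schleimer and E. Sedgwick, *Sweepouts of amalgamated 3-manifolds*, Algebr. Geom. Topol. **6** (2006) 171–194.
4. J. Cannon and C. Feustel, *Essential embeddings of annuli and Möbius bands in 3-manifolds*, Trans. Amer. Math. Soc. **215** (1976) 219–239.
5. B. Farb and D. Margalit, *A primer on mapping class groups*, Princeton University Press (2012).
6. C. Gordon and R. Litherland, *Incompressible planar surfaces in 3-manifolds*, Topology Appl. **18** (1984) 121–144.
7. J. Hempel, *3-manifolds as viewed from the curve complex*, Topology **40** (2001) 631–657.
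8. M. Lackenby, *The Heegaard genus of amalgamated 3-manifolds*, Geom. Dedicata **109** (2004) 139–145.
9. M. Lackenby, *An algorithm to determine the Heegaard genus of simple 3-manifolds*, Algebr. Geom. Topol. **8** (2008) 911–934. Numbering as in arXiv:0709.0376.
10. T. Li, *On the Heegaard splittings of amalgamated 3-manifolds*, Geom. Topol. Monogr. **12** (2007) 157–190.
11. T. Li, *Heegaard surfaces and the distance of amalgamation*, Geom. Topol. **14** (2010) 1871–1919.
12. H. Masur and Y. Minsky, *Geometry of the complex of curves I: hyperbolicity*, Invent. Math. **138** (1999) 103–149.
13. J. H. Rubinstein and M. Scharlemann, *Comparing Heegaard splittings of non-Haken 3-manifolds*, Topology **35** (1996) 1005–1026.
14. M. Scharlemann, *Heegaard splittings of compact 3-manifolds*, Handbook of Geometric Topology, Elsevier (2002) 921–953.
15. M. Scharlemann and A. Thompson, *Thin position for 3-manifolds*, Contemp. Math. **164** (1994) 231–238.
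16. J. Schultens, *The classification of Heegaard splittings for (compact orientable surface)$\times S^1$*, Proc. London Math. Soc. **67** (1993) 425–448.
17. J. Souto, *Distances in the curve complex and the Heegaard genus*, Preprint.
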